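# Saturation of the countercirculating angular momentum in trapped Fermi gases with Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the countercirculating mass currents of a harmonically trapped two-dimensional Fermi gas with Rashba coupling $\alpha$ and zero-range attraction, without making the mean-field approximation. For a balanced gas with any even particle number and any binding energy $\varepsilon_b$, we prove that the ground-state angular momentum per spin-$\sigma$ fermion lies within $\sqrt\pi\,k_F/(M\alpha)$ of $\pm\ell_B$, where $\ell_B$ is an explicit function of $M\alpha^2/\varepsilon_b$. This establishes the saturation at $\hbar/2$ that Iskin conjectured from Bogoliubov-de Gennes calculations, and shows that the approach to it is only logarithmic. We also prove that at strong coupling the current profile is $\ell_B/(2M)$ times the density gradient of each component, up to a controlled error. The saturation of the relative angular momentum persists in any fixed Zeeman field.

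## I. Introduction

Spin-orbit coupling allows the two spin components of a quantum gas to flow in opposite directions in equilibrium. Laser dressing has made such couplings available for neutral atoms [1,2], whose interactions can be tuned from the BCS to the BEC regime. It is therefore natural to ask how much angular momentum the counterflow carries in a strongly interacting gas.

Counterflow near the edge of a trapped Rashba gas was found in Bogoliubov-de Gennes (BdG) calculations on a lattice [3] and in the continuum [4]. In Ref. [4], Iskin computed the currents and the angular momenta $L_\sigma$ of 702 fermions. He conjectured that $L_\downarrow/N_\downarrow=-L_\uparrow/N_\uparrow$ saturates at $1/2$ for $\alpha\gg k_F/M$, but the energy cutoff made this regime inaccessible. Later work added rotation at the mean-field level [5], and quantum Monte Carlo studies treated uniform and lattice systems [6]. Relations between equilibrium spin currents and edge effects follow from the spin continuity equation [7]. In particular, Mujal, Polls and Juliá-Díaz related $\langle L_z\sigma_z\rangle$ to the spin-orbit energy [8]. Such identities do not determine either quantity, and we know of no controlled evaluation for the interacting trapped Fermi gas.

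Here we evaluate the angular momentum and the current profile in the exact many-body ground state, with error bounds that are uniform in the particle number. We combine the continuity equation with a pointwise bound on the pairing energy. Without spin-orbit coupling, a lower bound on the energy of the zero-range gas that is linear in $N$ was recently obtained by spin-reflection positivity [9]. We need a local bound that allows spin mixing, and prove it below using heat-kernel-smeared fields, a device familiar from the theory of dilute Fermi gases [10].

Section II sets up the model, the current identities and the energy bounds. Section III contains the results for balanced and imbalanced gases, and Sec. IV summarizes them.

## II. Many-Body Formalism

### A. Hamiltonian and two-body problem

We set $\hbar=M=1$. We regularize the interaction on a square lattice of spacing $a$, because the interaction is then exactly invariant under local spin rotations. We write $\int$ for $a^2\sum_{\mathbf r}$, and $\int_{\mathbf p}$ for $\int d^2p/(2\pi)^2$ over the Brillouin zone. The Hamiltonian is

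$$
H=\int\psi^\dagger(K_\alpha+V)\psi-g\int b^\dagger b,\qquad b(\mathbf r)=\psi_\uparrow(\mathbf r)\psi_\downarrow(\mathbf r),
\tag{1}
$$

where $V=\omega^2r^2/2$ and

$$
\begin{aligned}
K_\alpha&=a^{-2}\left[2-\cos a(p_x-\alpha\sigma_y)-\cos a(p_y+\alpha\sigma_x)\right]\\
&=c_aK_0+\alpha_aS+2(1-c_a)/a^2 .
\end{aligned}
\tag{2}
$$

Here $c_a=\cos a\alpha$, $\alpha_a=a^{-1}\sin a\alpha$, $\bar p_j=a^{-1}\sin ap_j$ and $S=\sigma_x\bar p_y-\sigma_y\bar p_x$. As $a\to0$, $K_\alpha\to p^2/2+\alpha S+\alpha^2$, which is the operator of Ref. [4] plus a constant. We take $\alpha>0$ and define $\varepsilon_F=k_F^2/2=\omega\sqrt N$. For a one-body operator $O$, $\langle O\rangle$ means $\langle\int\psi^\dagger O\psi\rangle$.

For a positive $2\times2$ matrix function $h(\mathbf p)$, let

$$
\Pi[h]=\frac14\int_{\mathbf p}\operatorname{tr}h(\mathbf p)^{-1}.
\tag{3}
$$

The coupling is fixed by $1/g=\Pi[K_0+\varepsilon_b/2]$, where $\varepsilon_b>0$ is the binding energy at $\alpha=0$. The zero-range gas is the limit $a\to0$ at fixed $N,\alpha,\omega,\varepsilon_b$, in which $g\to0$. An inequality stated for this gas holds for every limit point of the quantity concerned.

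Since $\Pi[K_\alpha-e]$ increases with $e$ and diverges at the band bottom, there is a unique $e_a(\alpha)$ below the band with

$$
\Pi[h]=1/g,\qquad h=K_\alpha-e_a(\alpha).
\tag{4}
$$

Time reversal gives $h(-\mathbf p)=\sigma_yh(\mathbf p)^*\sigma_y$. Hence the pair wave function $\Phi(\mathbf p)=h(\mathbf p)^{-1}i\sigma_y$ obeys

$$
h(\mathbf p)\Phi+\Phi h(-\mathbf p)^T=2i\sigma_y=g\int_{\mathbf p}\Phi .
$$

It is therefore a zero-momentum molecule with energy $2e_a(\alpha)$.

The integrand of $\Pi[K_\alpha-e]-\Pi[K_0+\varepsilon_b/2]$ is $O(p^{-4})$ uniformly in $a$. By dominated convergence and monotonicity in $e$,

$$
e_a(\alpha)\to e(\alpha)=(\alpha^2-E_B)/2,
$$

where $E_B$ is determined as follows. Labeling both helicity bands by the eigenvalue $k=\pm p$ of $S$, Eq. (4) becomes

$$
\int_{-\infty}^{\infty}|k|\,dk\left[\frac1{(k+\alpha)^2+E_B}-\frac1{k^2+\varepsilon_b}\right]=0 .
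$$

Integration gives the known equation for the binding energy [11],

$$
\frac{\alpha^2}{\varepsilon_b}=\frac{\gamma^2}{1+\gamma^2}\,e^{2\gamma\arctan\gamma},\qquad \gamma=\frac{\alpha}{\sqrt{E_B}} .
\tag{5}
$$

Differentiating it gives $d\sqrt{E_B}/d\alpha=\arctan\gamma/(1+\gamma\arctan\gamma)$, so that

$$
e'(\alpha)=2\alpha\ell_B,\qquad
\ell_B=\frac12-\frac{\arctan\gamma}{2\gamma\,(1+\gamma\arctan\gamma)} .
\tag{6}
$$

The parameter $\gamma$ increases with $\alpha^2/\varepsilon_b$, and $\gamma^{-1}\arctan\gamma$ decreases with $\gamma$. Thus $\ell_B$ increases from $0$ to $1/2$, and the even function $e(\alpha)$ is convex on the real line.

### B. Countercirculating mass currents

We define

$$
\mathbf J_\sigma=\operatorname{Re}\langle\psi_\sigma^\dagger\bar{\mathbf p}\psi_\sigma\rangle,\qquad
L_\sigma=\int(\mathbf r\times\mathbf J_\sigma)_z,\qquad
\ell=\frac{L_\downarrow-L_\uparrow}{N},
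\tag{7}
$$

and write $n=n_\uparrow+n_\downarrow$ for the density. In a time-reversal-invariant state, such as the equal mixture of all ground states, $N_\uparrow=N_\downarrow$ and $\mathbf J_\uparrow=-\mathbf J_\downarrow$. Then $\ell=L_\downarrow/N_\downarrow=-L_\uparrow/N_\uparrow$.

Consider the generator $Q=x\sigma_y-y\sigma_x$ of a local spin rotation. It commutes with the trap, and with the interaction because $b(\mathbf r)$ is a singlet. Direct calculation gives

$$
[K_0,Q]=iS,\qquad [S,Q]=2i\sigma_z(x\bar p_y-y\bar p_x)+i(\cos ap_x+\cos ap_y),
$$

and therefore

$$
-i[K_\alpha,Q]=\partial_\alpha K_\alpha+2\alpha_a\sigma_z(x\bar p_y-y\bar p_x).
$$

The left side has zero expectation value in a stationary state, so

$$
2\alpha_aN\ell=\langle\partial_\alpha K_\alpha\rangle .
\tag{8}
$$

This is a lattice form of the relation in Ref. [8].

For the local version, replace $Q$ by $\mathbf u\cdot\boldsymbol\sigma$, where $\mathbf u(\mathbf r)$ is a smooth in-plane field of compact support. Repeated indices $j,l$ are summed over $x,y$. We have exactly

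$$
[S,\mathbf u\cdot\boldsymbol\sigma]=i\sigma_z\{\bar p_j,u_j\}+[\bar p_y,u_x]-[\bar p_x,u_y].
$$

Taylor expansion of the nearest-neighbor matrix elements gives, with errors $O(a)$ in norm,

$$
[K_0,u_l]=-\tfrac i2\{\bar p_j,\partial_ju_l\},\qquad [\bar p_x,u_l]=-i(\partial_xu_l)\cos ap_x,
$$

and likewise for $\bar p_y$. The interaction energy is at most $gN/(2a^2)$ in magnitude. Hence $a^2\langle K_0\rangle\to0$ in states of bounded energy, and the cosines can be replaced by $1$. In a stationary state we obtain

$$
2\alpha\int\mathbf u\cdot(\mathbf J_\downarrow-\mathbf J_\uparrow)
=\alpha\int n\,(\nabla\times\mathbf u)_z-\int(\partial_ju_l)\,I_{jl}+o(1),
\tag{9}
$$

where $I_{jl}=\operatorname{Re}\langle\psi^\dagger\bar p_j\sigma_l\psi\rangle$ is the in-plane spin current.

### C. Bounds on the energy

**Lemma 1.** *Let $h(\mathbf p)$ be any continuous, positive-definite, time-reversal-invariant matrix function. Put $\psi_s=e^{-sh}\psi$ and*

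$$
T_h(\mathbf r)=2\int_0^\infty ds\sum_\sigma(h\psi_s)_\sigma^\dagger(\mathbf r)\,(h\psi_s)_\sigma(\mathbf r).
$$

*Then, on the whole Fock space,*

$$
b^\dagger(\mathbf r)b(\mathbf r)\le\Pi[h]\,T_h(\mathbf r),\qquad \int T_h=\int\psi^\dagger h\psi .
\tag{10}
$$

*Proof.* The norm of a fermionic annihilation operator is the norm of its orbital. By time reversal, both spin components therefore have

$$
\|\psi_{s\sigma}(\mathbf r)\|^2=\nu_s=\frac12\int_{\mathbf p}\operatorname{tr}e^{-2sh},\qquad \int_0^\infty\nu_s\,ds=\Pi[h].
$$

Integrating $-\partial_s(\psi_{s\uparrow}\psi_{s\downarrow})$ over $s$ gives

$$
b=\int_0^\infty ds\,\big[\psi_{s\uparrow}(h\psi_s)_\downarrow-\psi_{s\downarrow}(h\psi_s)_\uparrow\big].
$$

For any state $\Psi$, the Cauchy-Schwarz inequality then yields

$$
\|b\Psi\|^2\le\Big(\int_0^\infty ds\,\sqrt{\nu_s}\sum_\sigma\|(h\psi_s)_\sigma\Psi\|\Big)^2\le\Pi[h]\,\langle\Psi|T_h|\Psi\rangle .
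$$

The second statement follows from $2\int_0^\infty h^2e^{-2sh}ds=h$. ∎

Choosing $h$ as in Eq. (4) gives, for every real $\alpha$ and every $N$,

$$
\int\psi^\dagger K_\alpha\psi-g\int b^\dagger b\ \ge\ Ne_a(\alpha).
\tag{11}
$$

We call $\delta=\langle H\rangle/N-e_a(\alpha)$ the excess energy of a state. By Eq. (11), $\langle V\rangle\le N\delta$.

**Lemma 2.** *For even $N$, the ground state of the zero-range gas has $\delta\le2\pi\varepsilon_F=\pi k_F^2$.*

*Proof.* We first confine one pair, using the standard IMS localization [12]. Let the untrapped two-body Hamiltonian act on wave functions of either exchange symmetry, with the contact term acting only on the spin singlet. For any $\epsilon>0$ it has a normalized state $\Phi$ with energy below $2e_a+\epsilon$.

Let $f$ be a product of sine half-waves on a square of side $d$, where $d$ is a multiple of $a$. Normalize it so that its lattice translates obey $\sum_zf_z^2=1$. Then $\sum_zf_zK_\alpha f_z$ equals $K_\alpha$ with the hopping terms multiplied by $\cos(\pi a/d)$. The hopping terms have norm at most $2/a^2$, so the two operators differ by at most $\pi^2/d^2$. The contact term commutes with multiplication by $f_z$. Hence at least one piece $f_z(\mathbf r_1)f_{z'}(\mathbf r_2)\Phi$ has, after normalization, an energy at most

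$$
E_*=2e_a+\epsilon+2\pi^2/d^2 .
$$

This piece yields an antisymmetric state of energy at most $E_*$ in a square of side $D=2d$:

- If the supports of $f_z$ and $f_{z'}$ are disjoint, the piece has no interaction energy. Then $E_*$ is at least twice the lowest one-body level of a square of side $d$, and we fill a Kramers doublet of that level.
- If the supports overlap, they lie in one square of side $D$. Either the antisymmetric or the symmetric part of the piece has energy at most $E_*$. The symmetric part does not feel the interaction, so in that case we again fill a lowest Kramers doublet.

Place $N/2$ copies of this state in separate squares of a centered $m\times m$ array, with $m=\lceil\sqrt{N/2}\rceil$. The copies do not interact. Since $m^2\le N$, we have $V\le\omega^2ND^2/4$ on the array, and so

$$
\delta\le\frac{4\pi^2}{D^2}+\frac{\omega^2ND^2}{4}+\frac\epsilon2 .
$$

Letting $\epsilon,a\to0$ and minimizing over $D$ gives $2\pi\omega\sqrt N$. ∎

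## III. Analytical Results

### A. Population-balanced Fermi gases

**Theorem 1.** *Every stationary state of the zero-range gas with excess energy at most $\delta$ satisfies $|\ell-\ell_B|\le\sqrt\delta/\alpha$. In particular, for every even $N$ and all $\alpha,\omega,\varepsilon_b>0$, a time-reversal-invariant ground state satisfies, with $M$ restored,*

$$
\left|\frac{L_\downarrow}{N_\downarrow}-\ell_B\right|=\left|\frac{L_\uparrow}{N_\uparrow}+\ell_B\right|\le\frac{\sqrt\pi\,k_F}{M\alpha}.
\tag{12}
$$

*Proof.* Equation (2) gives $\partial_\alpha^2K_\alpha\le2$, so $K_{\alpha+t}\le K_\alpha+t\,\partial_\alpha K_\alpha+t^2$ for all real $t$. Apply Eq. (11) at coupling $\alpha+t$ to the given state. Using $V\ge0$ and Eq. (8), we find

$$
e_a(\alpha+t)\le e_a(\alpha)+\delta+2\alpha_a\ell\,t+t^2 .
$$

Now let $a\to0$. Convexity and Eq. (6) give $e(\alpha+t)\ge e(\alpha)+2\alpha\ell_Bt$. Hence

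$$
2\alpha(\ell_B-\ell)\,t\le\delta+t^2\quad\text{for all real }t,
$$

which implies $|\ell-\ell_B|\le\sqrt\delta/\alpha$. Lemma 2 then gives Eq. (12). ∎

To find the rate of saturation, put $\Lambda=\ln(M\alpha^2/\varepsilon_b)$. For large $\gamma$, Eq. (5) gives $\Lambda=\pi\gamma-2+O(\gamma^{-2})$, and Eq. (6) gives $(1-2\ell_B)^{-1}=(\gamma+1/\pi)^2+O(1)$. Therefore

$$
\boxed{\ \frac{L_\downarrow}{N_\downarrow}=-\frac{L_\uparrow}{N_\uparrow}
=\frac12-\frac{\pi^2}{2(\Lambda+3)^2}+O(\Lambda^{-4})+O\!\left(\frac{k_F}{M\alpha}\right)\ }
\tag{13}
$$

as $\Lambda\to\infty$, uniformly in even $N$.

This proves the saturation conjectured in Ref. [4] for the exact ground state. At fixed $k_F$ and $\varepsilon_b$, the limit is approached from below and very slowly. For example, $\ell_B$ reaches $0.45$ only at $M\alpha^2\approx8\times10^2\,\varepsilon_b$.

The condition $\alpha\gg k_F/M$ alone is not sufficient for saturation. In that regime Eq. (12) shows that $\ell$ follows the universal curve $\ell_B(M\alpha^2/\varepsilon_b)$, which starts as $2M\alpha^2/(3\varepsilon_b)$. Saturation also requires $M\alpha^2\gg\varepsilon_b$.

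### B. Current profiles

Next we determine where the current flows. The small parameter is $\eta=\alpha k_F/E_B$. It behaves as $k_F\Lambda^2/(\pi^2\alpha)$ at large $\alpha$, and so tends to zero.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $N$ be even, $\alpha^2\ge\varepsilon_b$ and $\eta\le c$. Let $\mathbf u(\mathbf r)=R\,\mathbf u_0(\mathbf r/R)$, where $\mathbf u_0$ is smooth and compactly supported and $R\ge1/k_F$. Then every ground state of the zero-range gas satisfies*

$$
\left|\int\mathbf u\cdot(\mathbf J_\downarrow-\mathbf J_\uparrow)-\frac{\ell_B}{2}\int n\,(\nabla\times\mathbf u)_z\right|\le CN\sqrt\eta ,
\tag{14}
$$

*where $C$ depends only on $\mathbf u_0$.*

*Proof.* Equation (5) and $\alpha^2\ge\varepsilon_b$ imply $\gamma>1/2$. Thus $E_B<4\alpha^2$, and $k_F\le\alpha$ if $c\le1/4$. Let $h$ be as in Eq. (4). For small $a$, its lower eigenvalue obeys $\varepsilon(\mathbf p)\ge E_B/4$. We show in four steps that the local spin current takes its molecular value.

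*(i) The molecular value.* Define

$$
m_{jl}=\frac{\int_{\mathbf p}\operatorname{tr}(\bar p_j\sigma_lh^{-2})}{\int_{\mathbf p}\operatorname{tr}h^{-2}} .
$$

The symmetry of the square lattice gives $m_{xx}=m_{yy}=0$ and $m_{yx}=-m_{xy}$. The integrals converge to their continuum values. In the continuum, differentiating Eq. (4) gives $\int_{\mathbf p}\operatorname{tr}[(S+2\alpha-e')h^{-2}]=0$. Therefore

$$
m_{yx}\to\alpha(\ell_B-1).
\tag{15}
$$

*(ii) An admissible perturbation.* Fix $j,l$ and put $v=\bar p_j\sigma_l-m_{jl}$. From $|\bar{\mathbf p}|^2\le2K_0$ and Eq. (2), we have $\|v\|^2\le C(\alpha^2+\varepsilon)$. Thus $\|v\|^2/\varepsilon\le C_0\alpha^2/E_B$ for an absolute constant $C_0$. Set

$$
Y=tv+\kappa,\qquad t=\pm\sqrt\eta\,E_B/\alpha,\qquad \kappa=8C_0\eta E_B .
$$

For small enough $c$, both $\|Y\|/\varepsilon\le1/2$ and $\|Y\|^2/\varepsilon\le\kappa/2$ hold at every $\mathbf p$. Applying $(1+X)^{-1}\le1-X+2X^2$ to $X=h^{-1/2}Yh^{-1/2}$ gives

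$$
\operatorname{tr}(h+Y)^{-1}-\operatorname{tr}h^{-1}\le-\operatorname{tr}(Yh^{-2})+\kappa\operatorname{tr}h^{-2}=-t\operatorname{tr}(vh^{-2}).
$$

The right side integrates to zero, so $\Pi[h+Y]\le1/g$. The matrix $h+Y$ is positive and time-reversal invariant, and Lemma 1 gives $gb^\dagger b\le T_{h+Y}$ at every point.

The function $\langle T_h-gb^\dagger b\rangle$ is nonnegative, and its integral is at most $N\delta$. For any weight $0\le w\le1$, it follows that

$$
\int w\,\langle T_{h+Y}-T_h\rangle\ge-N\delta .
\tag{16}
$$

*(iii) Replacing $T_h$ by an energy density.* The operator $\int wT_h$ is the second quantization of

$$
A_h(w)=2\int_0^\infty ds\;he^{-sh}\,w\,e^{-sh}h .
$$

First take $w=e^{i\mathbf q\cdot\mathbf r}$, and let $\epsilon,\epsilon'$ be eigenvalues of $h(\mathbf p)$ and $h(\mathbf p+\mathbf q)$. The corresponding matrix element of $A_h(w)$ is the spinor overlap times

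$$
\frac{2\epsilon\epsilon'}{\epsilon+\epsilon'}=\frac{\epsilon+\epsilon'}2-\frac{(\epsilon-\epsilon')^2}{2(\epsilon+\epsilon')} .
$$

The first term gives $\frac12\{w,h\}$. The overlap times $\epsilon'-\epsilon$ is a matrix element of $h(\mathbf p+\mathbf q)-h(\mathbf p)$. The remainder therefore has norm at most

$$
\sup_{\mathbf p}\Big[\|h(\mathbf p+\mathbf q)-h(\mathbf p)\|_{\rm HS}\,\max\frac{|\epsilon-\epsilon'|}{2(\epsilon+\epsilon')}\Big].
$$

Let $\rho=\sqrt{2K_0(\mathbf p)}$. Both $\rho$ and $\bar{\mathbf p}$ are 1-Lipschitz in $\mathbf p$, so the first factor is at most $Cq(\rho+\alpha+q)$. The eigenvalues at both momenta equal $c_a\rho^2/2+O[(\alpha+q)(\rho+\alpha+q)]$, so the second factor is at most $\min\{1/2,\,C(\alpha+q)/\rho\}$. Their product is at most $Cq(\alpha+q)$.

The same estimates hold for $h+Y$, because $t=O(\alpha)$ and $\kappa=O(\alpha^2)$. Now let $w$ be a constant plus a smooth compactly supported function of $\mathbf r/R$. Fourier superposition gives, for both $h$ and $h+Y$,

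$$
\|A_h(w)-\tfrac12\{w,h\}\|\le C(\alpha/R+1/R^2)\le C\alpha k_F .
\tag{17}
$$

*(iv) Conclusion.* Insert Eq. (17) into Eq. (16). By Lemma 2, $\delta$ is $O(\alpha k_F)$, and so is $\kappa$. Therefore

$$
t\int w\,(I_{jl}-m_{jl}n)\ge-CN\alpha k_F .
$$

Both signs of $t$ are allowed, so

$$
\Big|\int w\,(I_{jl}-m_{jl}n)\Big|\le CN\alpha\sqrt\eta .
\tag{18}
$$

By linearity this also holds for $w=\partial_ju_l$, which is a combination of the constant $1$ and a weight with values in $[0,1]$. Finally, $-m_{jl}\partial_ju_l=m_{yx}(\nabla\times\mathbf u)_z$. Substituting Eqs. (15) and (18) into Eq. (9) gives Eq. (14). ∎

For a time-reversal-invariant ground state, integration by parts turns Eq. (14) into

$$
\mathbf J_\downarrow=-\mathbf J_\uparrow\simeq-\frac{\ell_B}{2M}\,\hat{\mathbf z}\times\nabla n_\sigma ,
\tag{19}
$$

understood as an equality after averaging against smooth test fields. The error is of order $\sqrt\eta$ relative to the scale $N$ of the total angular momentum. The counterflow is thus concentrated where the density falls most steeply.

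Equation (19) has the form of the Mermin-Muzikar current of a chiral $p$-wave superfluid [13]. This makes the analogy drawn in Refs. [3,4] quantitative: the angular momentum $1/2$ per particle is replaced by $\pm\ell_B$ for the two spins.

### C. Mean-field crossover at arbitrary density

The theorems above are informative for $\alpha\gg k_F$. To connect them with the regime computed in Ref. [4], we now use mean-field theory and the local-density approximation (LDA). Unlike the rest of the paper, this subsection relies on these approximations.

Equation (9) also holds for BdG solutions, because the singlet pairing term commutes with $\mathbf u\cdot\boldsymbol\sigma$. In the LDA, isotropy gives $I_{xx}=I_{yy}=0$ and $I_{yx}=-I_{xy}=s/2$, where $s$ is the local density of $S$. Hence

$$
\mathbf J_\downarrow=-\mathbf J_\uparrow=-\tfrac14\,\hat{\mathbf z}\times\nabla\lambda,\qquad
\ell=\frac1N\int\lambda,\qquad \lambda=n+\frac{s}{2\alpha}.
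\tag{20}
$$

The BCS occupation of the helicity state $k$ depends only on $y=|k+\alpha|$. At temperature $T$ it is

$$
F(y)=\frac12\Big[1-\frac{\xi}{E}\tanh\frac{E}{2T}\Big],\qquad
\xi=\frac{y^2+\alpha^2}2+V-\mu,\qquad E=\sqrt{\xi^2+|\Delta|^2}.
$$

We integrate with the measure $|k|\,dk/(2\pi)$ and combine the states $k=-\alpha\pm y$. This gives $s+\alpha n=-\pi^{-1}\int_0^\infty y\min(y,\alpha)F\,dy$, together with

$$
n=\frac1\pi\int_0^\infty\max(y,\alpha)\,F\,dy,\qquad
\lambda=\frac1{2\pi\alpha}\int_0^\alpha(\alpha^2-y^2)\,F\,dy .
\tag{21}
$$

It follows that $0<\lambda<n/2$ wherever $n>0$. Within these approximations, $0<\ell<1/2$ at every coupling, density and temperature. In the dilute limit at $T=0$, $F\propto(y^2+E_B)^{-2}$, and Eq. (21) gives $\lambda=\ell_Bn$, in agreement with the exact results.

### D. Population-imbalanced Fermi gases

We return to the exact problem and add a Zeeman term $-\zeta(N_\uparrow-N_\downarrow)$ to $H$. Since $-i[-\zeta\sigma_z,Q]=2\zeta\,\mathbf r\cdot\boldsymbol\sigma$, Eq. (8) becomes

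$$
2\alpha_aN\ell=\langle\partial_\alpha K_\alpha\rangle+2\zeta\langle\mathbf r\cdot\boldsymbol\sigma\rangle .
\tag{22}
$$

Consider a ground state with even $N$. Using an unpolarized zero-field ground state as a trial state shows that its excess energy, still defined with $H$, is at most $\delta_\zeta=2\pi\varepsilon_F+|\zeta|$. The bound $\langle V\rangle\le N\delta_\zeta$ then gives $|\langle\mathbf r\cdot\boldsymbol\sigma\rangle|\le N\sqrt{2\delta_\zeta}/\omega$. Repeating the proof of Theorem 1 with Eq. (22), we obtain

$$
\left|\frac{L_\downarrow-L_\uparrow}{N}-\ell_B\right|\le\frac{\sqrt{2\pi\varepsilon_F+|\zeta|}}{\alpha}\left(1+\frac{\sqrt2\,|\zeta|}{\omega}\right).
\tag{23}
$$

The relative angular momentum therefore saturates at $1/2$, with the logarithmic law of Eq. (13), in any fixed Zeeman field.

Reference [4] also expects the separate ratios $|L_\sigma|/N_\sigma$ to be bounded by $1/2$ at fixed polarization. In that limit the field must grow with $\alpha$, Eq. (23) gives no information, and we have not settled the question.

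## IV. Conclusions

We determined the counterflow of a trapped two-dimensional Rashba Fermi gas at strong spin-orbit coupling in the full many-body theory. For every even particle number, the angular momentum per fermion of the balanced gas lies within $\sqrt\pi\,k_F/(M\alpha)$ of the universal function $\ell_B(M\alpha^2/\varepsilon_b)$. It saturates at $\hbar/2$, as conjectured in Ref. [4], with a deficit that decays only as the inverse square of $\ln(M\alpha^2/\varepsilon_b)$. The same function fixes the current profile in terms of the density gradient, so a density image determines the counterflow in this regime.

Away from strong coupling we obtained the profile and the bound $\ell<1/2$ only within mean-field theory and the LDA. An exact treatment of that regime, and of strong coupling at fixed polarization, remains open.

## References

1. Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).
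2. L. Huang *et al.*, Nat. Phys. **12**, 540 (2016).
3. E. Doko, A. L. Subaşı, and M. Iskin, Phys. Rev. A **85**, 053634 (2012).
4. M. Iskin, *Trapped Fermi gases with Rashba spin-orbit coupling in two dimensions*, arXiv:1206.1240 (2012).
5. E. Doko, A. L. Subaşı, and M. Iskin, arXiv:1510.02334 (2015); arXiv:1608.07110 (2016).
6. H. Shi, P. Rosenberg, S. Chiesa, and S. Zhang, arXiv:1602.08046 (2016); P. Rosenberg, H. Shi, and S. Zhang, arXiv:1707.02994 (2017).
7. E. I. Rashba, Phys. Rev. B **68**, 241315 (2003); E. B. Sonin, Phys. Rev. B **76**, 033306 (2007); I. V. Tokatly, Phys. Rev. Lett. **101**, 106601 (2008); I. V. Tokatly, B. Bujnowski, and F. S. Bergeret, arXiv:1901.07890 (2019).
8. P. Mujal, A. Polls, and B. Juliá-Díaz, arXiv:1907.13355 (2019).
9. *Stability and Thermodynamic Limit of $N+M$ Fermion Systems with Point Interactions*, arXiv:2612.22150 (2026).
10. See, e.g., C. Hainzl, F. Saxler, and R. Seiringer, arXiv:2606.03356 (2026).
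11. L. He and X.-G. Huang, Phys. Rev. Lett. **108**, 145302 (2012). Our $E_B$ is measured from the two-particle threshold.
12. H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987).
13. N. D. Mermin and P. Muzikar, Phys. Rev. B **21**, 980 (1980); M. Stone and I. Anduaga, Ann. Phys. (N.Y.) **323**, 2 (2008).
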